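\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb, latexsym}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{convention}[thm]{Convention}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dis}[1]{\mathrm{Dis}(#1)}
\DeclareMathOperator{\Ker}{Ker}
\numberwithin{equation}{section}

\begin{document}

\title[Indecomposable solutions of multipermutation level 2]{Indecomposable involutive solutions of\\ the Yang-Baxter equation of multipermutation level 2\\ as quotients of a free abelian group}
\author{Claude}
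\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the classification, due to Jedli\v cka and Pilitowska, of the indecomposable involutive solutions of the Yang-Baxter equation of multipermutation level at most~2. First we exhibit a canonical family of commuting permutations of such a solution and show that it generates a transitive group. The solution, its congruences and its automorphisms are then read off from one subgroup of a free abelian group. It also follows that the automorphism group is abelian and that the solutions of every finite size are counted by a single formula.
\end{abstract}

\maketitle

\section{Introduction}

The Yang-Baxter equation arose in statistical mechanics and quantum field theory, and it is one of the starting points of the theory of quantum groups (see \cite{Jimbo, Kassel}). Its unknown is a linear operator on the tensor square of a vector space. Drinfeld \cite{Dr90} proposed to study the operators induced by mappings of a basis. Accordingly, a \emph{set-theoretic solution} $(X,\sigma,\tau)$ is a non-empty set $X$ with a mapping $r\colon X^2\to X^2$, written $r(x,y)=(\sigma_x(y),\tau_y(x))$, for which the \emph{braid relation} holds:
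\[
(\id\times r)(r\times \id)(\id\times r)=(r\times \id)(\id\times r)(r\times \id).
\]
Comparing the first coordinates gives, for all $x,y\in X$,
\begin{equation}\label{eq:first}
\sigma_x\sigma_y=\sigma_{\sigma_x(y)}\sigma_{\tau_y(x)}.
\end{equation}
One speaks of a \emph{non-degenerate} solution when all $\sigma_x$ and $\tau_y$ are permutations of $X$, and of an \emph{involutive} one when $r^2=\id$.

\begin{convention}
Below, a \emph{solution} is always a non-degenerate involutive set-theoretic solution. It may be finite or infinite.
\end{convention}

Involutivity yields $\tau_y(x)=\sigma^{-1}_{\sigma_x(y)}(x)$, so a solution is determined by $\sigma$. A \emph{homomorphism} of solutions is a mapping $\Phi$ with $\Phi\sigma_x=\sigma_{\Phi(x)}\Phi$ for all $x$. A \emph{congruence} is an equivalence relation compatible with the two operations $(x,y)\mapsto\sigma_x^{\pm1}(y)$; the kernel of every homomorphism is one. The permutations $\sigma_x$ generate the \emph{permutation group} $\mathcal{G}(X)$, and the solution is called \emph{indecomposable} when this group is transitive.

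Write $x\sim y$ if $\sigma_x=\sigma_y$. Etingof, Schedler and Soloviev \cite{ESS} showed that $X/\mathord{\sim}$ inherits the structure of a solution, the \emph{retraction} of $X$. If two successive retractions leave a single element, the solution has \emph{multipermutation level at most}~$2$; we also call it $2$-\emph{permutational}. Unfolding this definition gives the following identity, which is all that we use about the level.

\begin{theorem}\cite[Proposition 4.7]{GI18}
A solution $(X,\sigma,\tau)$ is $2$-permutational if and only if
\begin{equation}\label{eq:2per}
\sigma_{\sigma_u(x)}=\sigma_{\sigma_v(x)}\qquad\text{for all }x,u,v\in X.
\end{equation}
\end{theorem}

Indecomposable solutions of prime size were determined in \cite{ESS}, and general constructions based on braces can be found in \cite{BCJ16, Rump20, SS18}. Jedli\v cka, Pilitowska and Zamojska-Dzienio obtained all $2$-permutational solutions as isotopes of the so-called $2$-reductive ones \cite{JPZ20}, and they classified the finite indecomposable ones with abelian permutation group \cite{JPZ21}. Another description of the solutions of level~$2$ is due to Rump \cite{Rump22}.

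The indecomposable $2$-permutational solutions were classified in full by Jedli\v cka and Pilitowska \cite{JP}. They constructed solutions $\mathcal{S}(G\times\Z_n,\mathbf{c})$ and proved that one of these maps onto every indecomposable $2$-permutational solution. They then described the congruences and showed that distinct congruences have non-isomorphic quotients. Their proof rests on the isotopes of \cite{JPZ20} and on the structure of the displacement group. It also needs commutator calculations for the congruences and a separate construction of automorphisms. Their later extension to non-involutive solutions \cite{JP25} uses isotopes and the displacement group as well, together with Rosenbaum's description of the subgroups of a semidirect product.

We prove the classification of \cite{JP} without any of these tools. The group $\mathcal{G}(X)$ is usually non-abelian, but the mappings
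\[
x\mapsto \sigma_{\sigma_x^{k}(x)}(x),\qquad k\in\Z,
\]
turn out to be commuting permutations which generate a group with the same orbits. Hence an indecomposable $2$-permutational solution is a quotient of a free abelian group, and all the remaining questions concern subgroups of that group.

Several ingredients have precedents. The identity in Lemma~\ref{lem:shift} is the medial law, which is known to characterize $2$-permutational solutions \cite[Section 7]{JPZ20}. The commutation in Proposition~\ref{prop:comm} is an instance of the classical principle that term operations of a medial algebra commute (see \cite{RS}). Orbits of an abelian permutation group were turned into abelian groups in \cite{JPZ20}, for $2$-reductive solutions. One member of our family is the inverse of the diagonal mapping $x\mapsto\sigma_x^{-1}(x)$, which is an automorphism at level~$2$ by \cite{HJP}. Finally, the automorphism group of an indecomposable $2$-permutational solution was shown to be regular in \cite{JP}, and Castelli and Trappeniers \cite{CT} identified it with the additive group of the permutation brace when $\mathcal{G}(X)$ is abelian. Our contribution is to use the whole family as a transitive abelian group and to derive the classification from it. None of the results mentioned in this paragraph is assumed.

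Section~\ref{sec:mul} introduces the commuting permutations. In Section~\ref{sec:constr} we build solutions on quotients of a free abelian group. Section~\ref{sec:homo} contains the classification (Theorem~\ref{th:main}), followed by a change of coordinates which puts it in the form given in \cite{JP} (Theorem~\ref{th:JP}). In Section~\ref{sec:enum} we count the solutions of each finite size.

\section{Multipermutation solutions of level $2$}\label{sec:mul}

In this section $(X,\sigma,\tau)$ is a $2$-permutational solution. We denote the $\sim$-class of $x$ by $\bar x$ and write $\sigma_{\bar x}=\sigma_x$.

\begin{lemma}\label{lem:shift}
There is a permutation of $X/\mathord{\sim}$, written $\bar x\mapsto\bar x+1$, such that, for all $x,y,u\in X$,
\begin{equation}\label{eq:medial}
\overline{\sigma_u(x)}=\bar x+1\qquad\text{and}\qquad
\sigma_{\bar x+1}\,\sigma_{\bar y}=\sigma_{\bar y+1}\,\sigma_{\bar x}.
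\end{equation}
\end{lemma}

\begin{proof}
Given $x$ and $y$, choose $z$ with $\tau_y(z)=x$ and put $w=\sigma_z(y)$. Then $r(z,y)=(w,x)$, so $z=\sigma_w(x)$ by involutivity. By \eqref{eq:first} we have $\sigma_z\sigma_y=\sigma_w\sigma_x$, and \eqref{eq:2per} turns this into
\[
\sigma_{\sigma_u(x)}\,\sigma_y=\sigma_{\sigma_v(y)}\,\sigma_x\qquad\text{for all }u,v\in X.
\]
In particular, $x\sim y$ if and only if $\sigma_u(x)\sim\sigma_v(y)$. Hence $\bar x\mapsto\overline{\sigma_u(x)}$ is well defined, injective and independent of $u$. It is onto because $\sigma_u$ is.
\end{proof}

For $k\in\Z$, let $\bar x\mapsto\bar x+k$ be the $k$-th power of this permutation. Thus $\sigma_u^k(x)$ lies in the class $\bar x+k$. The next proposition is the key to the paper.

\begin{proposition}\label{prop:comm}
The mappings
\begin{equation}\label{eq:T}
T_k(x)=\sigma_{\sigma_x^{k+1}(x)}(x)=\sigma_{\bar x+k+1}(x),\qquad k\in\Z,
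\end{equation}
are pairwise commuting permutations of $X$, with inverses
\begin{equation}\label{eq:Tinv}
T_k^{-1}(x)=\sigma^{-1}_{\sigma_x^{k}(x)}(x)=\sigma^{-1}_{\bar x+k}(x).
\end{equation}
\end{proposition}

\begin{proof}
The mapping \eqref{eq:T} raises the class of its argument by $1$ and the mapping \eqref{eq:Tinv} lowers it by $1$. Their two composites therefore send $x$ to $\sigma^{-1}_{\bar x+k+1}\sigma_{\bar x+k+1}(x)=x$ and to $\sigma_{\bar x+k}\sigma^{-1}_{\bar x+k}(x)=x$. Moreover,
\[
T_kT_l(x)=\sigma_{\bar x+k+2}\,\sigma_{\bar x+l+1}(x)\stackrel{\eqref{eq:medial}}{=}\sigma_{\bar x+l+2}\,\sigma_{\bar x+k+1}(x)=T_lT_k(x).\qedhere
\]
\end{proof}

\begin{de}
Let $F$ be the free abelian group with basis $\{t_k\mid k\in\Z\}$, and let $\deg\colon F\to\Z$ be the homomorphism sending every $t_k$ to $1$. The \emph{canonical action} of $F$ on $X$, written $(x,a)\mapsto x+a$, is the action given by $x+t_k=T_k(x)$.
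\end{de}

\begin{proposition}\label{prop:action}
The canonical action has the following properties.
\begin{enumerate}
\item $\sigma_{x+a}(x)=x+t_{\deg a-1}$, for all $x\in X$ and $a\in F$.
\item It preserves every congruence of $X$ and commutes with every homomorphism between $2$-permutational solutions.
\item It is transitive if $X$ is indecomposable.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Each $T_k$ raises classes by $1$, so $\overline{x+a}=\bar x+\deg a$. Now apply \eqref{eq:T}.

(2) By \eqref{eq:T} and \eqref{eq:Tinv}, the elements $T_k^{\pm1}(x)$ are built from $x$ by the operations $(u,v)\mapsto\sigma_u^{\pm1}(v)$, in a way that depends on $k$ only. Congruences and homomorphisms respect these operations.

(3) Let $x,y\in X$. Some product of permutations $\sigma_u^{\pm1}$ sends $y$ to $x$, so $\bar x=\bar y+k$ for some $k\in\Z$. Then $\sigma_x(y)=T_{k-1}(y)$ and $\sigma_x^{-1}(y)=T_k^{-1}(y)$. Hence each orbit of $F$ is invariant under the transitive group $\mathcal{G}(X)$.
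\end{proof}

\section{A construction of indecomposable solutions of multipermutation level $2$}\label{sec:constr}

Proposition~\ref{prop:action}(1) suggests how to define a solution on a quotient of $F$.

\begin{de}
A subgroup $K$ of $F$ is \emph{admissible} if $t_{k+\deg a}-t_k\in K$, for all $a\in K$ and $k\in\Z$.
\end{de}

\begin{theorem}\label{th:constr}
Let $K$ be an admissible subgroup of $F$. The formulas
\begin{equation}\label{eq:model}
\sigma_x(y)=y+t_{\deg(x-y)-1}\qquad\text{and}\qquad \tau_y(x)=x-t_{\deg(y-x)+1},
\end{equation}
for $x,y\in F$, induce an indecomposable $2$-permutational solution $\A(K)$ on $F/K$. Its canonical action is the action of $F$ by translations.
\end{theorem}

\begin{proof}
By admissibility, for each $l\in\Z$ the coset $t_{l\pm\deg(x-y)}+K$ depends only on $x+K$ and $y+K$. So all the formulas in this proof pass to $F/K$, and we may calculate in $F$.

Since $\sigma_x$ raises degrees by $1$ and $\tau_y$ lowers them by $1$, their inverses are $y\mapsto y-t_{\deg(x-y)}$ and $x\mapsto x+t_{\deg(y-x)}$, respectively. Call $p=\deg(x-y)-1$ the \emph{gap} of the pair $(x,y)$. Then
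\[
r(x,y)=(y+t_p,\ x-t_{-p}).
\]
The new pair has gap $-p$, whence $r^2=\id$. Let $q$ be the gap of $(y,z)$. The two sides of the braid relation act as follows, using the gaps $p,\,p+q,\,q$ in the first line and $q,\,p+q,\,p$ in the second:
\begin{align*}
(x,y,z)&\mapsto(y+t_p,\ x-t_{-p},\ z)\mapsto(y+t_p,\ z+t_{p+q},\ x-t_{-p}-t_{-p-q})\mapsto w,\\
(x,y,z)&\mapsto(x,\ z+t_q,\ y-t_{-q})\mapsto(z+t_q+t_{p+q},\ x-t_{-p-q},\ y-t_{-q})\mapsto w,
\end{align*}
where, in both cases, $w=(z+t_q+t_{p+q},\ y+t_p-t_{-q},\ x-t_{-p}-t_{-p-q})$. Thus $\A(K)$ is a solution.

Condition \eqref{eq:2per} holds because $\sigma_x$ depends only on $\deg x$ and $\deg\sigma_u(x)=\deg x+1$. Finally, $\sigma_x^{k+1}(x)$ has degree $\deg x+k+1$, so $T_k$ is the translation by $t_k$. By \eqref{eq:T} and \eqref{eq:Tinv}, the elements $x\pm t_k$ lie in the same orbit of the permutation group as $x$. Hence $\A(K)$ is indecomposable.
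\end{proof}

\begin{example}
Let $K$ be the kernel of the epimorphism $F\to\Z_{2n}$, $t_k\mapsto(-1)^k$. Its elements have even degree, so it is admissible. The solution $\A(K)$ is $\Z_{2n}$ with $\sigma_x(y)=y-(-1)^{x-y}$. The permutations $T_k$ generate a cyclic group, whereas the involutions $\sigma_0$ and $\sigma_1$ generate a dihedral group of order $2n$, which is non-abelian for $n\geq3$.
\end{example}

\section{Homomorphic images}\label{sec:homo}

We can now prove the classification.

\begin{theorem}\label{th:main}
\leavevmode
\begin{enumerate}
\item Every indecomposable $2$-permutational solution is isomorphic to $\A(K)$ for exactly one admissible subgroup $K$ of $F$.
\item The congruences of $\A(K)$ are the partitions into cosets of $L/K$, where $L\supseteq K$ is admissible, and the corresponding quotient is $\A(L)$. Consequently, distinct congruences have non-isomorphic quotients, and the indecomposable $2$-permutational solutions are precisely the homomorphic images of $\A(0)$.
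\item The automorphisms of $\A(K)$ are the translations of $F/K$. Thus the automorphism group is regular and abelian.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $X$ be such a solution, let $x\in X$, and let $K$ be the stabilizer of $x$ in $F$. The canonical action is transitive, so $a\mapsto x+a$ induces a bijection $F/K\to X$. Proposition~\ref{prop:action}(1), applied at the point $x+b$, gives
\begin{equation}\label{eq:key}
\sigma_{x+a}(x+b)=x+b+t_{\deg(a-b)-1}\qquad\text{for all }a,b\in F.
\end{equation}
Adding an element of $K$ to $a$ does not change the left-hand side. Since $\deg(a-b)$ takes all integer values, this says that $K$ is admissible. By \eqref{eq:key}, the bijection is then an isomorphism $\A(K)\to X$.

The subgroup $K$ is the kernel of the canonical action on $\A(K)$. Isomorphisms commute with this action, so $K$ is unique.

(2) By Proposition~\ref{prop:action}(2), a congruence $\asymp$ of $\A(K)$ is invariant under translations. It is therefore the partition into cosets of some subgroup $L/K$. For $a\in L$ and $b\in F$ we have $\sigma_{a+b}(0)\asymp\sigma_b(0)$, that is, $t_{\deg a+\deg b-1}-t_{\deg b-1}\in L$. Hence $L$ is admissible. Conversely, if $L\supseteq K$ is admissible, then the projection $\A(K)\to\A(L)$ is an epimorphism by \eqref{eq:model}. The consequences follow from (1), since the zero subgroup is admissible.

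(3) Translations are automorphisms, because $\sigma_{x+a}(y+a)=\sigma_x(y)+a$. Any automorphism $\Phi$ commutes with the canonical action, so $\Phi(x)=\Phi(0)+x$.
\end{proof}

\subsection*{Congruences in coordinates}

It remains to express Theorem~\ref{th:main} in the parameters of \cite{JP}. Let $n\in\N\cup\{\infty\}$, with $\Z_\infty=\Z$, and let $G$ be an abelian group generated by a sequence $\mathbf{c}=(c_i)_{i\in\Z_n}$ with $c_0=0$. We denote by $\mathcal{S}(G\times\Z_n,\mathbf{c})$ the set $G\times\Z_n$ equipped with
\begin{equation}\label{eq:S}
\begin{aligned}
\sigma_{(a,i)}((b,j))&=(b+c_{i-j-1}-c_{-j-1},\ j+1),\\
\tau_{(a,i)}((b,j))&=(b-c_{i-j+1}+c_{-j},\ j-1).
\end{aligned}
\end{equation}
Consider the triples $(m,H,g)$, where $m\in\N\cup\{\infty\}$, $H$ is a subgroup of $G$ and $g\in G$, such that
\begin{enumerate}
\item[(i)] if $m<\infty$ then $c_{k+m}-c_k\in H$ for all $k$, and if $m=\infty$ then $g=0$;
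\item[(ii)] if $n<\infty$ then $m$ is a finite divisor of $n$ and $\frac nm\cdot g\in H$.
\end{enumerate}
For $m<\infty$, let $\theta(m,H,g)$ relate $(a,i)$ to $(a',i')$ when
\begin{equation}\label{eq:theta}
i'-i=\ell m\quad\text{and}\quad a'-a\equiv\ell g\pmod H,\qquad\text{for some }\ell\in\Z.
\end{equation}
Let $\theta(\infty,H,0)$ relate them when $i'=i$ and $a'-a\in H$. The \emph{displacement group} of a solution $X$ is $\dis{X}=\langle\sigma_x\sigma_y^{-1}\mid x,y\in X\rangle$.

The following statement comprises Theorem~4.1, Propositions~5.1 and~5.8, Corollary~5.16 and Theorem~5.19 of \cite{JP}.

\begin{theorem}\label{th:JP}
Let $X=\mathcal{S}(G\times\Z_n,\mathbf{c})$.
\begin{enumerate}
\item $X$ is an indecomposable $2$-permutational solution, and $\mathcal{G}(X)=\dis{X}\rtimes\langle\sigma_z\rangle$ for every $z\in X$.
\item If $n=\infty$ and the elements $e_k=c_k-c_{k-1}$, $k\in\Z$, form a free basis of $G$, then every indecomposable $2$-permutational solution is a homomorphic image of $X$.
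\item The congruences of $X$ are exactly the relations $\theta(m,H,g)$ satisfying {\rm(i)} and {\rm(ii)}. The quotient by $\theta(m,H,g)$ has $m\cdot[G:H]$ elements.
\item The quotients by $\theta(m,H,g)$ and $\theta(m',H',g')$ are isomorphic if and only if $m=m'$, $H=H'$ and $g\equiv g'\pmod H$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $n=\infty$. The homomorphism $\psi\colon F\to G\times\Z$, $t_k\mapsto(c_k,1)$, is onto, and its second coordinate is the degree. Its kernel lies in degree $0$ and is therefore admissible. Define $s_j\in G$, for $j\in\Z$, by $s_0=0$ and $s_{j+1}=s_j+c_{-j-1}$. The bijection $\eta((b,j))=(b+s_j,j)$ of $G\times\Z$ transforms \eqref{eq:S} into
\[
\sigma_{(a,i)}((b,j))=(b,j)+(c_{i-j-1},1),\qquad \tau_{(a,i)}((b,j))=(b,j)-(c_{i-j+1},1),
\]
which is the image of \eqref{eq:model} under $\psi$. Hence $X$ is a solution isomorphic to $\A(\Ker\psi)$. In the situation of~(2), $\psi$ maps the basis $\{t_0\}\cup\{t_k-t_{k-1}\mid k\in\Z\}$ of $F$ to the basis $\{(0,1)\}\cup\{(e_k,0)\mid k\in\Z\}$ of $G\times\Z$. Then $X\cong\A(0)$, which proves (2).

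By Theorem~\ref{th:main}(2), the congruences of $X$ are the relations $\eta(x')-\eta(x)\in L$, where $L$ is a subgroup of $G\times\Z$ with $\psi^{-1}(L)$ admissible. For any subgroup $L$, put $H=\{h\in G\mid(h,0)\in L\}$. If $L=H\times\{0\}$, admissibility is automatic and the relation is $\theta(\infty,H,0)$. Otherwise $L$ projects onto $m\Z$ for some $m\in\N$, and it is generated by $H\times\{0\}$ and an element $(g+s_m,m)$, where $g$ is unique modulo $H$. Admissibility then means that $c_{k+m}\equiv c_k\pmod H$ for all $k$. In that case $s_{j+m}-s_j$ does not depend on $j$ modulo $H$, so $s_{i+\ell m}-s_i\equiv\ell s_m\pmod H$. Therefore $\eta((a',i'))-\eta((a,i))\in L$ is equivalent to \eqref{eq:theta}. The index of $L$ is $m\cdot[G:H]$, and $L$ determines and is determined by $m$, $H$ and $g+H$. This proves (3), and (4) follows from Theorem~\ref{th:main}(2).

Now let $n<\infty$ and regard $\mathbf{c}$ as an $n$-periodic sequence indexed by $\Z$. Then $X$ is the quotient of $\mathcal{S}(G\times\Z,\mathbf{c})$ by the congruence $\theta(n,0,0)$, so it is an indecomposable $2$-permutational solution. Its congruences correspond, with the same quotients, to those $\theta(m,H,g)$ which contain $\theta(n,0,0)$. This containment is Condition~(ii). So (3) and (4) hold again.

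Only the semidirect product in (1) is left. By \eqref{eq:medial}, $\sigma_{\bar x}\sigma_{\bar y}^{-1}=\sigma_{\bar y+1}^{-1}\sigma_{\bar x+1}$, so $\dis{X}$ is also generated by the elements $\sigma_y^{-1}\sigma_x$. It thus contains $\sigma_z^{-1}(\sigma_x\sigma_y^{-1})\sigma_z$ and $\sigma_z(\sigma_y^{-1}\sigma_x)\sigma_z^{-1}$. Hence it is normal and $\mathcal{G}(X)=\dis{X}\langle\sigma_z\rangle$. Elements of $\dis{X}$ fix the second coordinate, while $\sigma_z^\ell$ adds $\ell$ to it. So $\sigma_z^\ell\in\dis{X}$ forces $\ell=0$ in $\Z_n$. For finite $n$, the permutation $\sigma_z^n$ adds $\sum_{k\in\Z_n}c_k-\sum_{k\in\Z_n}c_k=0$ to the first coordinate, so $\sigma_z^n=\id$. In both cases $\dis{X}\cap\langle\sigma_z\rangle$ is trivial.
\end{proof}

\begin{remark}
In \cite{JP} the third parameter is called $r$ and appears in \eqref{eq:theta} with the opposite sign. It plays no part when $m=\infty$, which is why we set it to $0$ there. Since $\sigma_{(0,i)}((0,-1))=(c_i,0)$, the level of $\mathcal{S}(G\times\Z_n,\mathbf{c})$ is exactly $2$ if and only if $G\neq0$.
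\end{remark}

\section{Enumeration}\label{sec:enum}

By Theorem~\ref{th:main}, counting solutions amounts to counting subgroups. We use the Hermite normal form: every subgroup of finite index in $\Z^m$ is spanned by the rows of a unique upper triangular integer $m\times m$ matrix with positive diagonal $d_0,\dots,d_{m-1}$, in which the entries above $d_j$ lie in $\{0,\dots,d_j-1\}$. The index of the subgroup is $d_0\cdots d_{m-1}$.

\begin{corollary}\label{cor:count}
Up to isomorphism, the number of indecomposable $2$-permutational solutions of size $n\in\N$ is
\[
\mathfrak{n}(n)=\sum_{m\mid n}\ \sum_{d_1\cdots d_{m-1}=n/m}d_1d_2^2\cdots d_{m-1}^{m-1},
\]
where the $d_j$ are positive integers and an empty product equals $1$.
\end{corollary}

\begin{proof}
A subgroup $K$ of index $n$ in $F$ has $\deg K=m\Z$ for some $m\in\N$, and it is admissible if and only if it contains all the elements $t_{k+m}-t_k$. The quotient of $F$ by these elements is $\Z^m$, with basis $t_0,\,t_1-t_0,\dots,t_{m-1}-t_0$, and the degree is the first coordinate. Hence we count the Hermite matrices with $d_0=m$ and $d_1\cdots d_{m-1}=n/m$. For a fixed diagonal, there are $d_j^{\,j}$ ways to fill in the column of $d_j$.
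\end{proof}

\begin{example}
For $n=16$, the divisors $m=2,4,8,16$ contribute $8$, $140$, $254$ and $1$, so $\mathfrak{n}(16)=403$. For a prime $p$ we get $\mathfrak{n}(p)=1$. Table~\ref{tab} lists the composite sizes up to $24$; its entries for $n\leq16$ agree with \cite[Table 1]{JP}.
\end{example}

\begin{table}[h!]
\[
\begin{array}{|r|rrrrrrrrrrrrrr|}\hline
n&4&6&8&9&10&12&14&15&16&18&20&21&22&24\\\hline
\mathfrak{n}(n)&3&10&19&13&36&136&134&151&403&955&1808&1149&2058&10656\\\hline
\end{array}
\]
\caption{Values of $\mathfrak{n}(n)$ for small composite $n$.}\label{tab}
\end{table}

For even $n$, the terms with $m=n/2$ and $m=n$ add up to $2^{n/2}-1$. So the lower bound of \cite[Corollary 6.4]{JP}, stated there for powers of $2$, holds for every even size.

\begin{thebibliography}{99}

\bibitem{BCJ16}
D. Bachiller, F. Ced\'o, E. Jespers, {\it Solutions of the Yang-Baxter equation associated with a left brace}, J. Algebra {\bf 463} (2016), 80--102.

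\bibitem{CT}
M. Castelli, S. Trappeniers, {\it Studying solutions of the Yang-Baxter equation through skew braces, with an application to indecomposable involutive solutions with abelian permutation group}, arXiv:2303.00581.

\bibitem{Dr90}
V.G. Drinfeld, {\it On some unsolved problems in quantum group theory}, in: Quantum groups, Lecture Notes in Math., vol. 1510, Springer-Verlag, Berlin, 1992, pp. 1--8.

\bibitem{ESS}
P. Etingof, T. Schedler, A. Soloviev, {\it Set-theoretical solutions to the quantum Yang-Baxter equation}, Duke Math. J. {\bf 100} (1999), 169--209.

\bibitem{GI18}
T. Gateva-Ivanova, {\it Set-theoretic solutions of the Yang-Baxter equation, braces and symmetric groups}, Adv. Math. {\bf 338} (2018), 649--701.

\bibitem{HJP}
J. Hora, P. Jedli\v cka, A. Pilitowska, {\it Non-involutive solutions of the Yang-Baxter equation of multipermutation level 2}, arXiv:2407.00755.

\bibitem{JP}
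P. Jedli\v cka, A. Pilitowska, {\it Indecomposable involutive solutions of the Yang-Baxter equation of multipermutation level 2 with non-abelian permutation group}, arXiv:2207.02944. Statement numbers refer to the version of July 2022.

\bibitem{JP25}
P. Jedli\v cka, A. Pilitowska, {\it Indecomposable non-degenerate 2-permutational solutions of the Yang-Baxter equation}, arXiv:2508.17981.

\bibitem{JPZ20}
P. Jedli\v cka, A. Pilitowska, A. Zamojska-Dzienio, {\it The construction of multipermutation solutions of the Yang-Baxter equation of level 2}, J. Combin. Theory Ser. A {\bf 176} (2020); arXiv:1901.01471.

\bibitem{JPZ21}
P. Jedli\v cka, A. Pilitowska, A. Zamojska-Dzienio, {\it Indecomposable involutive solutions of the Yang-Baxter equation of multipermutational level 2 with abelian permutation group}, Forum Math. {\bf 33} (2021), 1083--1096.

\bibitem{Jimbo}
M. Jimbo, {\it Introduction to the Yang-Baxter equation}, Int. J. Modern Physics A {\bf 4} (1989), 3759--3777.

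\bibitem{Kassel}
C. Kassel, {\it Quantum groups}, Springer-Verlag, 1995.

\bibitem{RS}
A. Romanowska, J.D.H. Smith, {\it Modes}, World Scientific, 2002.

\bibitem{Rump20}
W. Rump, {\it Classification of indecomposable involutive set-theoretic solutions to the Yang-Baxter equation}, Forum Math. {\bf 32} (2020), 891--903.

\bibitem{Rump22}
W. Rump, {\it Classification of non-degenerate involutive set-theoretic solutions to the Yang-Baxter equation with multipermutation level two}, Algebr. Represent. Theory {\bf 25} (2022).

\bibitem{SS18}
A. Smoktunowicz, A. Smoktunowicz, {\it Set-theoretic solutions of the Yang-Baxter equation and new classes of $R$-matrices}, Linear Algebra Appl. {\bf 546} (2018), 86--114.

\end{thebibliography}
\end{document}
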